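\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\GG}{\mathbb{G}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kappabar}{\bar{\kappa}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 1}

\title[Norms and $K(2)$-local duality at $p=2$]{Norms and the $K(2)$-local Spanier--Whitehead dual of $E_2^{hF}$ at $p=2$}
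\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bobkova's theorem that $DE_2^{hF}\simeq\Sigma^{44}E_2^{hF}$ in the $K(2)$-local category at $p=2$, for every finite subgroup $F$ of the Morava stabilizer group. We approximate a generator of $\pi_*DE_2$ by products of four classes of degree $-1$ which are permuted by the quaternion group. These products are norms, and a compactness argument then makes the generator equivariant. The shift is read off from the class $\kappabar$. The proof uses neither finite resolutions nor the theory of dualizing spheres.
\end{abstract}

\maketitle
\tableofcontents

A $K(n)$-local spectrum $X$ has a Spanier--Whitehead dual
\[
DX=F(X,L_{K(n)}S^0).
\]
For Morava $E$-theory there is an equivalence $DE_n\simeq\Sigma^{-n^2}E_n$, due to Hopkins and proved in \cite{Str}. It need not respect the action of a finite subgroup $F$ of the stabilizer group $\GG_n$, so it does not identify the duals of the spectra $E_n^{hF}$, which are the terms in the finite resolutions of the $K(n)$-local sphere.

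At height one and $p=2$, Hahn and Mitchell \cite{HM} showed that the dual of $E_1^{hC_2}$ is $\Sigma^{-1}E_1^{hC_2}$. At height two and $p=3$, Behrens \cite{Beh} found that the shift is $44$ rather than $-4$. Bobkova \cite{Bob} found the same number at $p=2$.

\begin{theorem}\label{thm:main}
At the prime $2$, every finite subgroup $F\subset\GG_2$ satisfies
\[
DE_2^{hF}\simeq\Sigma^{44}E_2^{hF}
\]
in the $K(2)$-local category.
\end{theorem}

We know of two earlier proofs. Bobkova's is a calculation with the topological duality resolution of \cite{BG}. Beaudry, Goerss, Hopkins and Stojanoska \cite{BGHS} construct a dualizing sphere for $\GG_2$ and express $DE_2$ in terms of it. They identify it with a representation sphere, using Lannes theory and a calculation of Steenrod operations, and then find the shift by means of characteristic classes. Their identification is a case of the linearization hypothesis, which Clausen \cite{Cla} has proved in general.

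The proof given here is more direct. Write $E=E_2$, let $Q\subset\GG_2$ be the quaternion group of order $8$, let $\HH$ be its representation on the real quaternions by left multiplication, and let $V=\mathbb{R}[Q/\{\pm1\}]$. We construct $Q$-equivariant equivalences
\[
DE\simeq\Sigma^{-V}E\simeq\Sigma^{\HH}E\simeq\Sigma^{-20}E\simeq\Sigma^{44}E,
\]
and one transfer then takes care of every finite $F$.

The first equivalence is the main point. It was established in \cite{BGHS}, and what is new is the following way to obtain it. There are arbitrarily small open subgroups $U\subset\GG_2$ whose top cohomology, with coefficients in $\ZZ/2^m$, is generated by the product of four characters which $Q$ permutes transitively. Such a character gives a homotopy class of degree $-1$ with finite coefficients. The product of its four translates is a multiplicative norm, so it is equivariant for free. Thus a generator of $\pi_*DE$ is equivariant at every finite stage of an approximation to $DE$, and by compactness it is equivariant.

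Approximating $DE$ by means of small open subgroups is an idea from \cite{BGHS}. Moreno Del Angel \cite{Mor} records that the adjoint representation is a permutation representation for cyclic $2$-groups, and combines this with Clausen's theorem. The other three equivalences are periodicities of $E$, for which we claim no novelty. The first of them is the norm of a class of Hahn and Shi \cite{HS}, as in \cite{BGHS,DHL}. The second restates the fact that $\kappabar$ is a periodicity class in the cohomology of $Q$; compare \cite{BG} and the use of the Euler class of $\HH$ in \cite{DKLLW}. The last is the known $64$-periodicity of $E^{hQ}$.

\section{Background}

\subsection*{Morava \texorpdfstring{$E$}{E}-theory and the Morava stabilizer group}
From now on the prime and the height are both $2$. Spectra, smash products and colimits are $K(2)$-local, and $S^0$ is the local sphere. Group actions are understood in the Borel sense. Thus a $G$-map $X\to Y$ is an element of $\pi_0F(X,Y)^{hG}$, and it is an equivalence if its underlying map is.

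We have $E_*=W(\FF_4)\br{u_1}[u^{\pm1}]$ with $|u|=-2$, and we put $\mm=(2,u_1)$. The stabilizer group is $\GG=\SS\rtimes\Gal(\FF_4/\FF_2)$, where $\SS=\OO^\times$ and
\[
\OO=\ZZ_2\{1,\ i,\ j,\ \tfrac12(1+i+j+k)\}
\]
is the maximal order in the quaternion division algebra over $\mathbb{Q}_2$. The action on $E_*/\mm=\FF_4[u^{\pm1}]$ factors through $\FF_4^\times\rtimes\Gal(\FF_4/\FF_2)$, where $\FF_4^\times$ rescales $u$ and the Galois group acts on the coefficients. The kernel of $\SS\to\FF_4^\times$ is a pro-$2$ group.

\subsection*{Open subgroups}
We use four standard results.

\begin{enumerate}
\item[(A)] (Devinatz--Hopkins \cite{DH}.) For open $H\subseteq\GG$ there are commutative ring spectra $E^{hH}$ mapping to $E$, functorial in the orbit $\GG/H$, with $E^{h\GG}=S^0$ and $E_*E^{hH}=\Map(\GG/H,E_*)$. If $U$ is open and normal in $H$, then $E^{hH}\simeq(E^{hU})^{hH/U}$. If the $U_m$ are a decreasing basis of open subgroups, then $E\simeq\colim E^{hU_m}$. The cosimplicial spectrum $F(X,E^{hH}\wedge E^{\wedge\bullet+1})$ gives a natural, multiplicative, strongly convergent spectral sequence
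\begin{equation}\label{eq:ss}
H^s(H,E^{-t}X)\Longrightarrow\pi_{t-s}F(X,E^{hH}).
\end{equation}
Here cohomology is continuous. The first page is the complex of continuous cochains of $\GG$ with values in $\Map(\GG/H,E^*X)$, and the second is identified by Shapiro's lemma.

\item[(B)] (Hopkins--Ravenel; see \cite[Prop.~10.10]{Mat}.) If $I$ is the fiber of $S^0\to E$, then $I^{\wedge r_0}\to S^0$ is null for some $r_0$. Hence $d_r=0$ in \eqref{eq:ss} for $r>r_0$, whatever $H$ and $X$ are.

\item[(C)] (Lazard \cite{Laz}; see \cite[\S5.1]{SW}.) Let $U$ be a uniform pro-$2$ group, that is, a finitely generated torsion-free pro-$2$ group with $[U,U]\subseteq U^4$. Then $H^*(U,\FF_2)$ is the exterior algebra on $H^1(U,\FF_2)$, and $U$ is a Poincar\'e duality group of dimension $\dim H^1(U,\FF_2)$.

\item[(D)] (Hovey--Strickland \cite[\S\S4, 7]{HSt}.) There is a sequence of finite spectra of type $2$, dual to generalized Moore spectra, with $\colim P_n\simeq S^0$.
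\end{enumerate}

We say that a permanent cycle in filtration $s$ \emph{represents} a homotopy class of filtration at least $s$ if the two have the same image, possibly zero, on the final page.

\subsection*{Finite subgroups and norms}
Let $Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\SS$ and $C_2=\{\pm1\}$. Every finite $2$-subgroup of $\SS$ is conjugate to a subgroup of $Q$; see \cite{Hew} and \cite[\S2]{Hen}. If $\sigma$ is the sign representation of $C_2$, then $V=\Ind_{C_2}^Q1$ and $\HH=\Ind_{C_2}^Q\sigma$. We fix an orientation of $V$.

Let $R$ be a commutative ring spectrum with an action of $Q$. A $C_2$-map $f\colon X\to R$ has a \emph{norm}, which is a $Q$-map
\[
Nf\colon\bigwedge_{Q/C_2}X\longrightarrow R
\]
whose underlying map is the product of the four translates $g\circ f$; see \cite[\S2]{HHR}. If $X=S^W$, the source is $S^{\Ind W}$. If $C_2$ acts trivially on $X$, the source is $X^{\wedge4}$ with $Q$ permuting the factors. We always give fourth smash powers this action.

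Finally, we quote three facts about the action of $Q$ on $E$. None of them involves duality, and they are needed only in Section~\ref{sec:shift}.

\begin{enumerate}
\item[(E)] (Hahn--Shi \cite{HS}.) There is a $C_2$-map $\bar u\colon S^{1+\sigma}\to E$ whose underlying class is a unit in $E_*$.

\item[(F)] (\cite[\S2.3]{BG}, \cite{DKLLW}.) In the homotopy fixed point spectral sequence, $\kappabar\in\pi_{20}E^{hQ}$ is represented by the element of $H^4(Q,E_{24})$ obtained by multiplying a generator of $H^4(Q,\ZZ)\cong\ZZ/8$ by an invariant unit. In particular, this element is nonzero in $H^4(Q,E_{24}/\mm)$.

\item[(G)] (\cite{DKLLW}; see also \cite{DHL}.) Some element of $\pi_{64}E^{hQ}$ maps to a unit in $E_*$.
\end{enumerate}

The paper \cite{BG} uses the formal group of a supersingular curve rather than the Honda formal group. This does not affect (F): the two become isomorphic over $\FF_{16}$, and their descent data differ by $-1\in Q$.

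\section{Characters of open subgroups}

Let $P$ be a finite spectrum of type $2$ and let $q\colon P\to S^0$ be a map. For $m$ large we have $2^mq=0$. Given $a\in H^s(H,\ZZ/2^m)$, we then write $aq\in H^s(H,E^0P)$ for its image under the map of coefficients $1\mapsto q$.

The next lemma is an analog with finite coefficients of the Hopkins--Miller theorem that the determinant gives a permanent cycle (see \cite{DH}). It will be important that the bound on $m$ does not depend on $H$.

\begin{lemma}\label{lem:character}
Fix $q\colon P\to S^0$, and let $m$ be sufficiently large. For every open subgroup $H\subseteq\GG$ and every continuous homomorphism $\chi\colon H\to\ZZ/2^m$, the class $\chi q\in H^1(H,E^0P)$ represents an element of $\pi_{-1}F(P,E^{hH})$.
\end{lemma}

\begin{proof}
Put $C=\ZZ/2^m$. The cosimplicial spectrum $\Map(C^\bullet,DP)$ of cochains on the nerve of $C$ gives the Atiyah--Hirzebruch spectral sequence
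\begin{equation}\label{eq:ahss}
H^s(\ZZ/2^m,\pi_tDP)\Longrightarrow\pi_{t-s}F(BC_+,DP).
\end{equation}
Let $e_m\in H^1(\ZZ/2^m,\pi_0DP)$ be the homomorphism $1\mapsto q$. Inflation takes $e_m$ to $e_{m+1}$. The colimit over $m$ of these spectral sequences has second page $H^s(\ZZ_2,\pi_tDP)$. This vanishes for $s\geq2$, because $\pi_tDP$ is a $2$-power torsion group. So each differential on $e_m$ becomes zero after increasing $m$, and for all large $m$ the class $e_m$ supports none of $d_2,\dots,d_{r_0}$.

By (B), it now suffices to map \eqref{eq:ahss} to the spectral sequence \eqref{eq:ss} for $X=P$ in such a way that $e_m\mapsto\chi q$. Put $A^\bullet=E^{hH}\wedge E^{\wedge\bullet+1}$. By (A), the cosimplicial ring $\pi_0A^\bullet$ contains the locally constant integer-valued functions on the nerve of the action groupoid of $\GG$ on $\GG/H$. A choice of coset representatives retracts this groupoid onto $H$. Composing with $\chi$, we get a map of cosimplicial rings
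\[
\Map(C^\bullet,\ZZ)\longrightarrow\pi_0A^\bullet.
\]
For a finite set $T$, the space of commutative ring maps from $\Map(T,S^0)$ to a commutative ring spectrum $A$ is discrete. Its points are the ring maps $\Map(T,\ZZ)\to\pi_0A$, that is, the decompositions of $1$ into orthogonal idempotents indexed by $T$ \cite[\S7.5]{Lur}. Our map therefore lifts to a map of cosimplicial spectra $\Map(C^\bullet,S^0)\to A^\bullet$. Now apply $F(P,-)$. The resulting map of second pages is induced by $\chi$ and the unit $\pi_*DP\to E^{-*}P$, so it takes $e_m$ to $\chi q$.
\end{proof}

We next choose open subgroups adapted to $Q$. The conjugates of $1+i+j+k$ under $Q$ are
\[
1+i+j+k,\qquad 1+i-j-k,\qquad 1-i+j-k,\qquad 1-i-j+k.
\]
They are permuted freely and transitively by $Q/C_2$. Let $L$ be their $\ZZ_2$-span. Signed sums of the four give $4$, $4i$, $4j$ and $4k$. Hence $4\OO\subseteq L\subseteq2\OO$, the four elements are a basis of $L$, and $L\cdot L\subseteq L$. The sets
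\[
U_m=1+2^mL,\qquad m\geq2,
\]
therefore form a decreasing basis of open subgroups of $\GG$, each normalized by $Q$. The rule $1+2^mx\mapsto x$ is a $Q$-equivariant homomorphism $U_m\to L/2^mL$ with kernel $U_{2m}$. Its coordinates are four characters
\[
\chi_1,\chi_2,\chi_3,\chi_4\colon U_m\longrightarrow\ZZ/2^m,
\]
and they are the translates of $\chi_1$ under $Q/C_2$.

\begin{lemma}\label{lem:top}
The group $U_m$ is uniform of dimension $4$, and $H^4(U_m,\ZZ/2^m)$ is generated by $\chi_1\chi_2\chi_3\chi_4$.
\end{lemma}

\begin{proof}
The identity $(1+2^nx)^2=1+2^{n+1}(x+2^{n-1}x^2)$ shows that squaring induces isomorphisms $U_n/U_{n+1}\cong U_{n+1}/U_{n+2}$ for $n\geq2$. So $U_m$ is torsion-free, $U_m^2=U_{m+1}$ and $U_m^4=U_{m+2}$. Since $[U_m,U_m]\subseteq U_{2m}\subseteq U_{m+2}$, the group is uniform, and the reductions of the four characters are a basis of $H^1(U_m,\FF_2)$. By (C), their product generates $H^4(U_m,\FF_2)$. This group is $H^4(U_m,\ZZ/2^m)/2$, because $H^5(U_m,-)=0$, and Nakayama's lemma finishes the proof.
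\end{proof}

\section{Spanier--Whitehead dual of \texorpdfstring{$E$}{E} as a \texorpdfstring{$Q$}{Q}-spectrum}

The spectrum $DE=F(E,S^0)$ is an $E$-module with a compatible action of $\GG$, both coming from the source. We start by recalling the calculation of its homotopy groups from \cite[Prop.~16]{Str}, since we need to know where the generator comes from.

\begin{lemma}\label{lem:delta}
The $E_*$-module $\pi_*DE$ is free on a class $\delta\in\pi_{-4}DE$ which is represented by an element in the image of
\[
H^4(\GG,\ZZ_2\br{\GG})\longrightarrow H^4(\GG,E^0E).
\]
Moreover, $g\delta\equiv\delta\pmod{\mm}$ for all $g\in\GG$.
\end{lemma}

\begin{proof}
The map $g\otimes a\mapsto g\circ a$ is an isomorphism $\ZZ_2\br{\GG}\mathbin{\widehat\otimes}E_*\cong E^{-*}E$ \cite{Str}. The action of $\GG$ on the target of a map $E\to E$ becomes left translation on the first factor. The module structure from the source becomes multiplication on the second factor. By Shapiro's lemma and Poincar\'e duality for $U_2$, the group $H^s(\GG,\ZZ_2\br{\GG})$ is $\ZZ_2$ for $s=4$ and zero otherwise. So for $H=\GG$ and $X=E$, the spectral sequence \eqref{eq:ss} is concentrated on the line $s=4$, where it is a free $E_*$-module on a generator of this $\ZZ_2$. Let $\delta$ be the corresponding homotopy class. The action on the source preserves the subgroup $\ZZ_2\br{\GG}\subset E^0E$, so it multiplies $\delta$ by elements of $\ZZ_2^\times$.
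\end{proof}

We regard $\delta$ as an element of $\pi_0(S^V\wedge DE)$. The next lemma shows that it is equivariant at each finite stage.

\begin{lemma}\label{lem:stage}
Let $q\colon P\to S^0$ be a map from a finite spectrum of type $2$, and let $m$ be sufficiently large. Consider the $Q$-map
\[
S^V\wedge DE\longrightarrow Y=S^V\wedge F(P^{\wedge4},DE^{hU_m})
\]
induced by $q^{\wedge4}$ and by $\iota\colon E^{hU_m}\to E$. The homotopy groups of $Y$ are finite, and the image of $\delta$ in $\pi_0Y$ lifts to $\pi_0Y^{hQ}$.
\end{lemma}

\begin{proof}
Write $U=U_m$ and $R=E^{hU}$. We first replace $DR$ by $R$, as in \cite[Prop.~6.4.7]{Rog}. Since $E_*R=\Map(\GG/U,E_*)$ is finitely generated, $R$ is dualizable \cite[Thm.~8.6]{HSt}. It therefore has a trace form $R\wedge R\to R\to S^0$, whose adjoint $R\to DR$ is $Q$-equivariant by naturality. After smashing with $E$, this is the trace form of a finite product of copies of $E$, which takes each idempotent to the projection onto the corresponding factor. Hence $R\to DR$ is an equivalence, and the induced isomorphism $E_0R\cong E^0R$ takes the characteristic function of $gU$ to $g\circ\iota$.

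We may thus identify $Y$ with $S^V\wedge F(P^{\wedge4},R)$ and compute with
\[
H^s(U,E^{-t}P^{\wedge4})\Longrightarrow\pi_{t-s}F(P^{\wedge4},R).
\]
By Lemma~\ref{lem:top} and (C), these cohomology groups are finite and vanish for $s>4$. So $Y$ has finite homotopy groups, and an element in filtration $4$ represents at most one homotopy class.

Let $\delta'\in\pi_{-4}F(P^{\wedge4},R)$ be the image of $\delta$. The map $DE\to DR\simeq R$ induces a map of spectral sequences, given on coefficients by $E^0E\to E^0R\cong E_0R$. This takes $\ZZ_2\br{\GG}$ into $\Map(\GG/U,\ZZ_2)$. By Lemma~\ref{lem:delta}, it follows that $\delta'$ is represented by $aq^{\wedge4}$ for some $a\in H^4(U,\ZZ/2^m)$. By Lemma~\ref{lem:top}, we have $a=\ell\chi_1\chi_2\chi_3\chi_4$ for an integer $\ell$.

Now extend $\chi_1$ by zero to the open subgroup $H=U\times C_2$ of $\GG$. Since $E^{hH}\simeq R^{hC_2}$, Lemma~\ref{lem:character} provides a $C_2$-map
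\[
\zeta\colon\Sigma^{-1}P\longrightarrow R,
\]
with trivial action on the source, whose underlying class is represented by $\chi_1q$. The translates of this class under $Q/C_2$ are represented by $\chi_1q,\dots,\chi_4q$. So the norm
\[
N\zeta\colon S^{-V}\wedge P^{\wedge4}\longrightarrow R
\]
is an element of $\pi_0Y^{hQ}$ whose underlying class is represented by $\pm\chi_1\chi_2\chi_3\chi_4\,q^{\wedge4}$. Therefore $\pm\ell\,N\zeta$ lifts $\delta'$.
\end{proof}

\begin{proposition}\label{prop:linear}
There is a $Q$-map $S^{-V}\to DE$ with underlying class $\delta$.
\end{proposition}

\begin{proof}
Take the spectra $P_n\to S^0$ of (D). Choose $m_1<m_2<\cdots$ so that Lemma~\ref{lem:stage} applies to $P_n$ and $m_n$, and let $Y_n$ be the spectrum of that lemma. Since $\colim P_n^{\wedge4}\simeq S^0$ and $\colim E^{hU_{m_n}}\simeq E$, we have $S^V\wedge DE\simeq\lim Y_n$ equivariantly. Let $EQ^{(n)}$ be the $n$-skeleton of a model of $EQ$ with finitely many cells in each dimension, and fix a vertex. Then
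\[
(S^V\wedge DE)^{hQ}\simeq\lim_nZ_n,\qquad\text{where } Z_n=F(EQ^{(n)}_+,Y_n)^{hQ}.
\]
Let $A_n\subseteq\pi_0Z_n$ be the set of classes whose value at the vertex is the image of $\delta$ in $\pi_0Y_n$. By Lemma~\ref{lem:stage}, $A_n$ is nonempty. It is finite, because $Z_n$ is built from finitely many shifts of $Y_n$.

The $A_n$ form an inverse system of nonempty finite sets, so their limit is nonempty. By the Milnor sequence, a point of the limit comes from $\pi_0(S^V\wedge DE)^{hQ}$. Its underlying class agrees with $\delta$ in every $\pi_0Y_n$. Since the groups $\pi_1Y_n$ are finite, their $\lim^1$ vanishes, and the underlying class is $\delta$.
\end{proof}

\section{Computation of the shift}\label{sec:shift}

Call a virtual representation $W$ of $Q$ a \emph{period} if there is a $Q$-map $S^W\to E$ whose underlying class is a unit. Equivalently, $S^W\wedge E\simeq E$ as $E$-modules with $Q$-action. The periods form a subgroup of $RO(Q)$.

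\begin{lemma}\label{lem:kappa}
The representation $20+\HH$ is a period.
\end{lemma}

\begin{proof}
The group $Q$ acts freely on the unit sphere $S(\HH)=S^3$, so we may take $S(\HH)$ to be the $3$-skeleton of $EQ$. Then $EQ/EQ^{(3)}\simeq S^{\HH}$. By (F), the class $\kappabar$ has filtration $4$, so it factors as
\[
S^{20}\longrightarrow S^{20+\HH}\xrightarrow{\ f\ }E,
\]
where the restriction of the $Q$-map $f$ to the $4$-cells of $EQ$ is a cocycle for the element of $H^4(Q,E_{24})$ described in (F). Let $y\in E_{24}$ be the underlying class of $f$. By the Thom isomorphism, that element is the product of $y$ with the Euler class of $\HH$. It is nonzero modulo $\mm$, so $y\notin\mm E_{24}$. Thus $y$ is a unit.
\end{proof}

\begin{corollary}\label{cor:Q}
There is an element of $\pi_{44}(DE)^{hQ}$ whose underlying class generates the $E_*$-module $\pi_*DE$.
\end{corollary}

\begin{proof}
The norm of the map $\bar u$ in (E) shows that $V+\HH=\Ind_{C_2}^Q(1+\sigma)$ is a period. By (G) and Lemma~\ref{lem:kappa}, so is
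\[
64+(V+\HH)-(20+\HH)=44+V.
\]
Multiply the resulting unit $S^{44+V}\to E$ by the map $S^{-V}\to DE$ of Proposition~\ref{prop:linear}.
\end{proof}

\section{Spanier--Whitehead dual of \texorpdfstring{$E^{hF}$}{EhF} for finite \texorpdfstring{$F\subset\GG_2$}{F}}

It remains to pass from $Q$ to an arbitrary finite subgroup. We do not assume that it lies in a maximal finite subgroup containing $Q$.

\begin{mainthm}
For every finite subgroup $F\subset\GG$ there is an $F$-equivariant equivalence $\Sigma^{44}E\simeq DE$, and $DE^{hF}\simeq\Sigma^{44}E^{hF}$.
\end{mainthm}

\begin{proof}
Let $F_0=F\cap\SS$, and let $F_1$ be the kernel of $F_0\to\FF_4^\times$. The index $[F_0:F_1]$ is $1$ or $3$. Since $F_1$ is a $2$-group, we may conjugate $F$ and assume that $F_1\subseteq Q$.

By Lemma~\ref{lem:delta}, the quotient $\pi_{44}DE/\mm$ is a one-dimensional $\FF_4$-vector space spanned by $u^{-24}\delta$. This vector is fixed by $\GG$, because $3$ divides $24$. We use it to identify $\pi_{44}DE/\mm$ with $\FF_4$, on which $\GG$ acts through the Galois group.

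Let $\omega\in W(\FF_4)$ be a primitive cube root of unity. In the spectral sequence \eqref{eq:ss} for $E^{h\SS}$ we have $3\omega^2d_r(\omega)=d_r(1)=0$, so $\omega$ lifts to $\pi_0E^{h\SS}$. Restrict the class of Corollary~\ref{cor:Q} to $F_1$ and multiply it by a suitable power of $\omega$. This gives $x\in\pi_{44}(DE)^{hF_1}$ whose underlying class reduces to $\omega\in\FF_4$. The underlying class of the transfer $\operatorname{tr}_{F_1}^F(x)\in\pi_{44}(DE)^{hF}$ then reduces to
\[
\sum_{g\in F/F_1}g(\omega)=
\begin{cases}
[F_0:F_1]\,\omega&\text{if }F=F_0,\\
[F_0:F_1]\,(\omega+\omega^2)&\text{if }F\neq F_0.
\end{cases}
\]
This is nonzero in both cases, so the underlying class generates $\pi_*DE$. Multiplication by $\operatorname{tr}_{F_1}^F(x)$ is therefore an $F$-equivariant equivalence $\Sigma^{44}E\to DE$.

Finally, $K(2)$-local Tate spectra of finite groups vanish \cite{GS,HSa}, so $E_{hF}\simeq E^{hF}$. Hence
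\[
D(E^{hF})\simeq D(E_{hF})\simeq(DE)^{hF}\simeq\Sigma^{44}E^{hF}.\qedhere
\]
\end{proof}

\end{document}
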